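\documentclass[10pt,a4paper,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

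\title{\bf Quasi-regular approximation and foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous map into an algebraic set $Y\subseteq\R^N$ is
\emph{quasi-regular} if each of its components has the same absolute value as
a regular function. We study when all continuous maps from compact subsets of
Euclidean spaces into $Y$ are uniform limits of quasi-regular maps of class
$\C^l$. Let $Y$ be compact, connected and uniformly retract rational, with
solvable fundamental group and no odd torsion in homology. We prove that
approximation is possible exactly when $Y$ has a null homotopic self-map
preserving the absolute values of the coordinates. In particular, it is
possible for all unit spheres. A Grassmann variety has an embedding with this
property if and only if it is a real projective space, a complex or
quaternionic projective line, or the variety of planes in $\R^4$. A compact
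connected nonsingular surface has such an embedding if and only if it is
rational.
\end{abstract}

\section{Introduction}\label{sec-1}

Our terminology concerning real algebraic sets follows \cite{BCR}, and
topological notions refer to the Euclidean topology unless the Zariski
topology is named. A function on an open set $U\subseteq\R^m$ is
\emph{regular} if it is a quotient $P/Q$ of polynomials with $Q$ nowhere zero
on $U$. It is \emph{continuous rational} if it is continuous and agrees with a
quotient $P/Q$, where $Q\neq0$, outside the zero set of $Q$. For maps, these
terms are applied to each component.

Neither class is large enough to approximate arbitrary continuous maps between
real algebraic sets. A very economical way to enlarge them is to allow changes
of sign.

\begin{definition}\label{def-1-1}
A continuous map $g=(g_1,\ldots,g_N)\colon U\to\R^N$ is \emph{quasi-regular}
(resp.\ \emph{quasi-regulous}) if there is a regular (resp.\ continuous
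rational) map $h\colon U\to\R^N$ with $|g_j|=|h_j|$ for all $j$.

Let $K\subseteq\R^m$ be compact and let $Y\subseteq\R^N$ be an algebraic set. A
map $K\to Y$ is \emph{$\C^l$ quasi-regular} (resp.\ \emph{quasi-regulous}) if it
extends to a quasi-regular map of class $\C^l$ (resp.\ a quasi-regulous map)
from an open neighborhood of $K$ into $\R^N$.

We say that $Y$ has the \emph{quasi-regular approximation property} if, for all
nonnegative integers $m$, $l$ and every compact set $K\subseteq\R^m$, each
continuous map $K\to Y$ is a uniform limit of $\C^l$ quasi-regular maps
$K\to Y$.
\end{definition}

One gets the same $\C^l$ quasi-regular maps on $K$ by using Zariski open
neighborhoods, cf.\ \cite[Lemma~6]{BZ}. Note that the definition involves the
coordinates of $\R^N$.

Quasi-regulous maps were introduced by Bilski \cite{Bi}, who proved that they
approximate all continuous maps into unit spheres. The narrower class of
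quasi-regular functions is due to Kucharz and Kurdyka \cite{KK}. Recently,
Bilski and Zaj\k{a}c \cite{BZ} established the quasi-regular approximation
property for real projective spaces. For the much wider class of
piecewise-regular maps, approximation is known for Grassmannians
\cite[Theorem~1.3]{Ku} and, more generally, for all uniformly rational
varieties \cite{BK}. These results leave open which targets admit
quasi-regular or quasi-regulous approximation. In particular, they do not
decide whether spheres admit the former, or whether general Grassmannians admit
either. Our answer rests on the following notion.

\begin{definition}\label{def-1-2}
A \emph{folding} of $Y\subseteq\R^N$ is a continuous map
$\varphi=(\varphi_1,\ldots,\varphi_N)\colon Y\to Y$ such that
$|\varphi_j(y)|=|y_j|$ for all $y\in Y$ and all $j$.
\end{definition}

Following \cite{Ba}, we call $Y$ \emph{uniformly retract rational} if each of
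its points has a Zariski open neighborhood which is a retract, by regular maps,
of a Zariski open subset of some $\R^q$. Spheres, Grassmannians and nonsingular
projective toric varieties are examples, being covered by Zariski open copies
of a Euclidean space.

\begin{theorem}\label{th-1-3}
For a compact connected nonsingular algebraic set $Y\subseteq\R^N$, consider the
following conditions:
\begin{enumerate}
\item[\rm(a)] $Y$ has a null homotopic folding.
\item[\rm(b)] $Y$ has the quasi-regular approximation property.
\item[\rm(c)] Every continuous map from a compact subset of a Euclidean space
into $Y$ is a uniform limit of quasi-regulous maps into $Y$.
\item[\rm(d)] $Y$ has a folding which induces zero on $H_k(Y;\Z/2)$ for all
$k\geq1$.
\end{enumerate}
Then {\rm(b)} $\Rightarrow$ {\rm(c)} $\Rightarrow$ {\rm(d)}. If $Y$ is uniformly
retract rational, then {\rm(a)} $\Rightarrow$ {\rm(b)}. If, in addition,
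$\pi_1(Y)$ has no nontrivial perfect subgroup and $H_*(Y;\Z)$ has no odd torsion,
then the four conditions are equivalent.
\end{theorem}

We do not know whether (d) implies (b) for every uniformly retract rational
$Y$. None of the applications below is affected by this. The first one
strengthens the approximation theorem of \cite{Bi}.

\begin{theorem}\label{th-1-4}
For every $n\geq1$, the unit sphere $\SB^n\subseteq\R^{n+1}$ has the
quasi-regular approximation property.
\end{theorem}

Let $\F$ be $\R$, $\CB$ or $\HB$. The \emph{standard embedding} of the
Grassmannian $\G_r(\F^n)$ assigns to a subspace the matrix of the orthogonal
projection onto it, the coordinates being the real components of the entries.
For real projective spaces, this is the embedding used in \cite{BZ}.

\begin{theorem}\label{th-1-5}
Let $1\leq r\leq n-1$.
\begin{enumerate}
\item[\rm(i)] If $n=2$, or if $\F=\R$ and $r\in\{1,n-1\}$, then $\G_r(\F^n)$ in
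its standard embedding has the quasi-regular approximation property.
\item[\rm(ii)] In its standard embedding, $\G_2(\R^4)$ does not satisfy
condition {\rm(c)}. However, it is biregularly isomorphic to an algebraic
subset of $\R^9$ with the quasi-regular approximation property.
\item[\rm(iii)] In all remaining cases, no nonsingular algebraic set
diffeomorphic to $\G_r(\F^n)$ satisfies condition {\rm(c)}.
\end{enumerate}
\end{theorem}

The case $\F=\R$ of (i) is the theorem of Bilski and Zaj\k{a}c. In view of
\cite[Theorem~1.3]{Ku}, part (iii) shows that quasi-regulous maps are not dense
among piecewise-regular maps, however the target is embedded.

\begin{theorem}\label{th-1-6}
The real locus of a nonsingular projective toric variety, with its standard
real structure, is biregularly isomorphic to an algebraic set with the
quasi-regular approximation property. The same holds for a compact connected
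nonsingular real algebraic surface if and only if the surface is rational.
\end{theorem}

The implication (a) $\Rightarrow$ (b) and Theorem~\ref{th-1-4} are proved in
Section~\ref{sec-4}, after preparations in Sections~\ref{sec-2}
and~\ref{sec-3}. We fold the given map, approximate the result by a regular
map, and unfold again by changing signs. Lemma~\ref{lem-3-1} supplies the walls
along which signs can be changed without loss of differentiability.
Theorems~\ref{th-1-3} and~\ref{th-1-6} are completed in Section~\ref{sec-5},
where we also show that $l=\infty$ cannot be allowed. Section~\ref{sec-6}
contains the proof of Theorem~\ref{th-1-5}.

\begin{notation}\label{not-1-7}
The zero set of a function $u$ is denoted by $Z(u)$. For $c\in\R$, we put
$[c]=1$ if $c<0$, and $[c]=0$ otherwise. From now on, $Y\subseteq\R^N$ is a
compact connected nonsingular algebraic set of positive dimension, with the
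induced Riemannian metric. We fix a small open tube $T$ of constant radius
around $Y$ and write $\rho$ for the nearest point retraction onto $Y$, which is
of class $\C^\infty$ near $\overline T$.
\end{notation}

\section{General properties of foldings}\label{sec-2}

A coordinate that vanishes identically on $Y$ can be deleted without affecting
conditions (a)--(d), so we assume that there is none. Since $Y$ is a connected
analytic manifold, its proper algebraic subsets are nowhere dense.

By a \emph{sign matrix} we mean a diagonal matrix with diagonal entries $\pm1$.
Let $G$ be the group of sign matrices $\sigma$ with $\sigma Y=Y$. It is abelian,
acts by isometries, and commutes with $\rho$. For $\sigma\in G\setminus\{1\}$, the
fixed point set $\Fix(\sigma)\subseteq Y$ is a finite disjoint union of compact
submanifolds of positive codimension. Let $M_\sigma$ be the union of those of
codimension $1$. We call $\sigma$ a \emph{reflection} if
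$M_\sigma\neq\varnothing$, and denote the set of reflections by $R$. Each
$M_\tau$ is $G$-invariant.

Let $y\in Y$, with stabilizer $G_y$. A small geodesic ball $B$ around $y$ is
disjoint from $\sigma B$ for $\sigma\notin G_y$, and carries normal coordinates
$x_1,\ldots,x_n$ in which $G_y$ acts faithfully by sign changes. If $M_\tau$ meets
$B$, then $\tau$ changes the sign of a single coordinate $x_i$, and
$M_\tau\cap B=Z(x_i)$. Distinct reflections correspond to distinct coordinates.
Thus the hypersurfaces $M_\tau$, $\tau\in R$, have normal crossings.

\begin{lemma}\label{lem-2-1}
Let $\varphi$ be a folding of $Y$. There exist compact hypersurfaces
$\Sigma_\tau\subseteq M_\tau$ (possibly empty), a finite open cover $\{B_\beta\}$
of $Y$, elements $\sigma_\beta\in G$, and $\C^\infty$ functions
$\xi_{\beta,\tau}\colon B_\beta\to\R$ having $0$ as a regular value, such that
$Z(\xi_{\beta,\tau})=\Sigma_\tau\cap B_\beta$ and
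\begin{equation}\label{eq-2-1}
\varphi(y)=\sigma_\beta\prod_{\tau\in R}\tau^{[\xi_{\beta,\tau}(y)]}\,y
\quad\text{for } y\in B_\beta.
\end{equation}
On $B_\beta\cap B_\gamma$, the quotients $\xi_{\beta,\tau}/\xi_{\gamma,\tau}$ extend
to nowhere zero $\C^\infty$ functions, and
\begin{equation}\label{eq-2-2}
\sigma_\beta\sigma_\gamma=\prod_{\tau\in R}\tau^{[\xi_{\beta,\tau}/\xi_{\gamma,\tau}]}.
\end{equation}
\end{lemma}

\begin{proof}
If a sign matrix $\sigma$ is not in $G$, then $Y\cap\sigma Y$ is nowhere dense in
$Y$. Hence $\varphi(y)\in Gy$ on a dense set, and therefore everywhere.

Fix $y\in Y$, choose $\sigma\in G$ with $\varphi(y)=\sigma y$, and take a ball $B$
as above. If $B$ is small, then $\sigma\varphi(x)\in G_yx$ for $x\in B$. By
continuity, the $i$th coordinate of $\sigma\varphi(x)$ equals
$\varepsilon_i^{\pm}x_i$ on the half-ball $\{\pm x_i>0\}$, for certain signs
$\varepsilon_i^+$, $\varepsilon_i^-$. Evaluating at one point of each open
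orthant, we see that all the sign changes
$(\varepsilon_1^\pm,\ldots,\varepsilon_n^\pm)$, with the superscripts chosen
independently, belong to $G_y$. Put
$I=\{i:\varepsilon_i^+\neq\varepsilon_i^-\}$. For $i\in I$, the change of sign of
$x_i$ alone is then given by a reflection $\tau_i\in G_y$. Moreover, $\varphi|_B$
is the map which replaces $x_i$ by $|x_i|$ for all $i\in I$, followed by an
element of $G$. This gives \eqref{eq-2-1} on $B$, with the function $x_i$ for
$\tau=\tau_i$, $i\in I$, and the function $1$ for every other $\tau$.

Let $\Sigma_\tau$ be the set of points of $M_\tau$ near which
$\varphi\circ\tau=\varphi$. The description just obtained shows that
$\Sigma_\tau\cap B=Z(x_i)$ if $\tau=\tau_i$ with $i\in I$, and that
$\Sigma_\tau\cap B$ is empty otherwise. We cover $Y$ by finitely many such balls.
Two reduced local equations of $\Sigma_\tau$ differ by a nowhere zero factor.
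Finally, \eqref{eq-2-2} follows from \eqref{eq-2-1} on the dense set where $G$
acts freely, and both of its sides are locally constant.
\end{proof}

In particular, a folding agrees with a single element of $G$ on each connected
open set that meets no $M_\tau$.

\begin{lemma}\label{lem-2-2}
If $Y$ satisfies {\rm(d)}, then some folding $e$ is a retraction of $Y$ onto a
connected subset $D$ such that $H_k(D;\Z)$ is finite of odd order for all
$k\geq1$. If, moreover, $\pi_1(Y)$ has no nontrivial perfect subgroup and
$H_*(Y;\Z)$ has no odd torsion, then $e$ is null homotopic.
\end{lemma}

\begin{proof}
For a folding $\varphi$, the sign $\varphi_j(y)/y_j$ is constant on each of the
finitely many connected components of $Y\setminus Z(y_j)$. So foldings form a
finite monoid under composition, and some positive power $e$ of the folding in
(d) is idempotent. Put $D=e(Y)$. Since $D$ is a retract of $Y$, its homology is
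isomorphic to the image of $e_*$. Thus $H_*(D;\Z)$ is finitely generated and
$H_k(D;\Z/2)=0$ for $k\geq1$, which proves the first assertion.

Under the additional hypotheses, $D$ is acyclic over $\Z$. Then $\pi_1(D)$ is a
perfect subgroup of $\pi_1(Y)$, hence trivial. Being a retract of a manifold,
$D$ has the homotopy type of a CW complex, and so it is contractible.
\end{proof}

\section{Regular maps with flat walls}\label{sec-3}

We say that $\C^\infty$ functions $p_1,\ldots,p_k$ on an open set are \emph{in
general position} if, at each point, the differentials of those which vanish
there are linearly independent. Divisibility is understood in the ring of
$\C^\infty$ functions. The next lemma makes no assumption on the birational type
of the hypersurfaces $Z(p_i)$.

\begin{lemma}\label{lem-3-1}
Let $p_1,\ldots,p_k$ be regular functions in general position on an open set
$V\subseteq\R^q$. Let $L\subseteq\R^m$ be compact and let $a\colon L\to V$ be
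continuous. For $\nu=1,\ldots,s$, let $t_\nu\colon L\to\R$ be a continuous function
and $i(\nu)$ an index such that
\begin{equation*}
t_\nu\cdot(p_{i(\nu)}\circ a)=0\quad\text{on } L.
\end{equation*}
Then, for every $\varepsilon>0$ and every integer $l\geq0$, there exist an open
neighborhood $U$ of $L$, a regular map $b\colon U\to V$, and regular functions
$w_1,\ldots,w_s$ on $U$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $\|b-a\|<\varepsilon$ and $|w_\nu-1-t_\nu|<\varepsilon$ on $L$;
\item[\rm(ii)] $p_{i(\nu)}\circ b$ is divisible by $w_\nu^{l+1}$ for every $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $s$, for all data simultaneously. For $s=0$, this is
the Weierstrass approximation theorem. Let $s\geq1$, and set
\begin{equation*}
p=p_{i(s)},\qquad v=\frac{\nabla p}{\|\nabla p\|^2+p^2},\qquad
E=(V\times\{0\})\cup(Z(p)\times\R)\subseteq V\times\R.
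\end{equation*}
The vector field $v$ is regular on $V$, and $dp(v)=1$ on $Z(p)$. The maps
constructed below are defined on sufficiently small open neighborhoods of $E$.

Put $\Lambda(x,t)=x+t\,p(x)v(x)$, so that $\Lambda(x,t)=x$ on $E$. We can write
\begin{equation*}
p(x')-p(x)=\sum_j(x_j'-x_j)D_j(x,x'),
\end{equation*}
where the $D_j$ are regular on $V\times V$ and $D_j(x,x)=\partial_jp(x)$. Hence
\begin{equation*}
p(\Lambda(x,t))=p(x)w(x,t),\quad\text{where}\quad
w(x,t)=1+t\sum_jv_j(x)D_j(x,\Lambda(x,t)).
\end{equation*}
The function $w$ is regular and equals $1+t$ on $E$. Its derivative
$w'=\partial w/\partial t$ equals $1$ on $Z(p)\times\R$. Consequently,
$\Delta=(tw')^2+w^2$ is positive on $E$, and the modified Newton map
\begin{equation*}
S(x,t)=\Bigl(x,\ t-\frac{t^2w'w}{\Delta}\Bigr)
\end{equation*}
is regular near $E$. If $(x,t)\in E$, then the whole segment from $(x,t)$ to
$S(x,t)$ lies in $E$. Taylor's formula in the variable $t$ therefore gives, near
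$E$,
\begin{equation*}
w\circ S=w-\frac{(tw')^2}{\Delta}\,w+w^2A=w^2\Bigl(\frac{w}{\Delta}+A\Bigr)
\end{equation*}
with $A$ of class $\C^\infty$. For the $l$th iterate of $S$, it follows that
$w\circ S^l$ is divisible by $w^{2^l}$, hence by $w^{l+1}$. Thus the regular map
$\Theta=\Lambda\circ S^l$, with values in $V$, satisfies
\begin{equation}\label{eq-3-1}
\Theta(x,t)=x\ \text{ on } E,\qquad
p\circ\Theta\ \text{ is divisible by }\ p(x)\,w(x,t)^{l+1}.
\end{equation}

Define $\tilde p_{i(s)}(x,t)=p(x)$, and $\tilde p_i=p_i\circ\Theta$ for
$i\neq i(s)$. For every $i$, the function $\tilde p_i$ divides $p_i\circ\Theta$,
and $\tilde p_i(x,t)=p_i(x)$ on $E$. We claim that the $\tilde p_i$ are in general
position at each point $(x,t)\in E$. If $t=0$, this is seen by restricting them
to $V\times\{0\}$. If $p(x)=0$, then those $\tilde p_i$ with $i\neq i(s)$ which
vanish at $(x,t)$ have independent differentials already on the tangent space
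of $Z(p)\times\{t\}$, whereas $d\tilde p_{i(s)}$ is nonzero and annihilates this
space. The claim follows. So the $\tilde p_i$ are in general position on an open
neighborhood $\tilde V$ of $E$ on which \eqref{eq-3-1} holds.

By hypothesis, $\tilde a=(a,t_s)$ maps $L$ into $E$. Therefore
\begin{equation*}
\Theta\circ\tilde a=a,\qquad w\circ\tilde a=1+t_s,\qquad
\tilde p_i\circ\tilde a=p_i\circ a.
\end{equation*}
The induction hypothesis applies to $\tilde V$, the $\tilde p_i$, the map
$\tilde a$, and $t_1,\ldots,t_{s-1}$. It yields $w_1,\ldots,w_{s-1}$ and a regular
map $\tilde b\colon U\to\tilde V$ as close to $\tilde a$ as we wish. Then
$b=\Theta\circ\tilde b$ and $w_s=w\circ\tilde b$, together with
$w_1,\ldots,w_{s-1}$, satisfy (i) and (ii).
\end{proof}

\section{Quasi-regular maps (approximation)}\label{sec-4}

Rationality enters only through the following special case of a theorem of
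Banecki \cite[Theorem~1.5]{Ba}.

\begin{theorem}\label{th-4-1}
If $Y$ is uniformly retract rational, then every null homotopic $\C^\infty$ map
from an open subset of $\R^q$ into $Y$ can be approximated by regular maps into
$Y$, in the $\C^\infty$ topology on compact subsets.
\end{theorem}

\begin{lemma}\label{lem-4-2}
Assume that $Y$ is uniformly retract rational, and let $\psi\colon Y\to Y$ be
continuous and null homotopic. Then $\psi=\pi\circ\lambda$, where
$\pi\colon V\to Y$ is a regular submersion on an open set $V\subseteq\R^{2N}$, and
$\lambda\colon Y\to V$ is continuous.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$ and a $\C^\infty$ map $\psi_1\colon Y\to Y$ with
$\|\psi_1-\psi\|<\eta/2$. The map
\begin{equation*}
F\colon T\times\{v\in\R^N:\|v\|<2\eta\}\to Y,\qquad
F(x,v)=\rho(\psi_1(\rho(x))+v),
\end{equation*}
is null homotopic. Theorem~\ref{th-4-1} gives a regular map $\pi$ into $Y$ which
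is $\C^1$ close to $F$ on $Y\times\{\|v\|\leq\eta\}$. For $x\in Y$, consider the map
$z\mapsto\pi(x,z-\psi_1(x))$ on the disc $\{z\in Y:\|z-\psi_1(x)\|\leq\eta\}$. It
is $\C^1$ close to the inclusion, uniformly in $x$. Hence it is an embedding and
takes the value $\psi(x)$ at a unique interior point $z(x)$, which depends
continuously on $x$. Put $\lambda(x)=(x,z(x)-\psi_1(x))$. Then
$\pi\circ\lambda=\psi$, and $\pi$ is a submersion on a neighborhood $V$ of
$\lambda(Y)$.
\end{proof}

For $\tau\in R$, let $J_\tau$ be the set of indices $j$ such that $\tau$ changes the
sign of the $j$th coordinate of $\R^N$.

\begin{lemma}\label{lem-4-3}
Let $\pi=(\pi_1,\ldots,\pi_N)\colon V\to Y$ be a regular submersion on a nonempty
open set $V\subseteq\R^q$. There are polynomial functions $p_\tau$, $\tau\in R$, in
general position on $V$, such that $Z(p_\tau)\cap V=\pi^{-1}(M_\tau)$ and $p_\tau$
divides $\pi_j$ for all $j\in J_\tau$.
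\end{lemma}

\begin{proof}
Write $\pi_j=P_j/Q$ with $Q$ nowhere zero on $V$. No $P_j$ is zero, since $\pi$ is
open. Let $p_\tau$ be a greatest common divisor of the $P_j$ with $j\in J_\tau$.
The common zero set of these $P_j$ in $V$ is the submanifold
$\pi^{-1}(\Fix(\tau))$. Their differentials span its conormal spaces, because a
tangent vector of $Y$ at a point of $\Fix(\tau)$ is tangent to $\Fix(\tau)$ exactly
when its coordinates indexed by $J_\tau$ vanish.

If $x\in V$ and $p_\tau(x)=0$, then all these differentials at $x$ are multiples of
$d_xp_\tau$. Hence $d_xp_\tau\neq0$ and the conormal space is a line, so that
$\pi(x)\in M_\tau$. Conversely, the coprime polynomials $P_j/p_\tau$, $j\in J_\tau$,
vanish simultaneously only in codimension at least $2$. So $p_\tau$ vanishes on a
dense subset of the hypersurface $\pi^{-1}(M_\tau)$, hence on all of it. General
position follows since the $M_\tau$ have normal crossings and $\pi$ is a
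submersion.
\end{proof}

In the next proof, signs are chosen on small sets, with priority given to the
set of least index. Bilski and Zaj\k{a}c use such a rule, for balls, in the
proof of \cite[Proposition~8]{BZ}.

\begin{proposition}\label{prop-4-4}
If $Y$ is uniformly retract rational and has a null homotopic folding $\varphi$,
then $Y$ has the quasi-regular approximation property.
\end{proposition}

\begin{proof}
Let $K\subseteq\R^m$ be compact, $f\colon K\to Y$ continuous, and $l\geq0$ an
integer. By Tietze's theorem and by means of $\rho$, we extend $f$ to a continuous
map, again denoted by $f$, from a compact neighborhood $L$ of $K$ into $Y$. Fix
the data of Lemma~\ref{lem-2-1} for $\varphi$, and a small $\delta>0$.

\emph{Step 1. Collapsing onto the hypersurfaces $M_\tau$.} Put
$\theta(c)=\sgn(c)\max(|c|-\delta,0)$ for $c\in\R$, and define
\begin{equation*}
\kappa\colon Y\to Y,\qquad\kappa(y)=\rho(\theta(y_1),\ldots,\theta(y_N)).
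\end{equation*}
Then $\|\kappa(y)-y\|\leq2\sqrt N\delta$. If $\dist(y,M_\tau)<\delta$, then
$\theta(y_j)=0$ for $j\in J_\tau$, so $\kappa(y)\in\Fix(\tau)$. Since $\delta$ is
small and $M_\tau$ has positive distance from the rest of $\Fix(\tau)$, we even
get $\kappa(y)\in M_\tau$.

Apply Lemma~\ref{lem-4-2} to $\kappa\circ\varphi$, and then Lemma~\ref{lem-4-3}. We
obtain $\pi\colon V\to Y$, the functions $p_\tau$, and a continuous map
$a\colon L\to V$ with $\pi\circ a=\kappa\circ\varphi\circ f$. Since
$\varphi(y)\in Gy$ and $M_\tau$ is $G$-invariant, $\varphi$ preserves the distance
to $M_\tau$. Therefore $p_\tau\circ a$ vanishes on the relatively open set
\begin{equation*}
O_\tau=\{x\in L:\dist(f(x),M_\tau)<\delta\}.
\end{equation*}

\emph{Step 2. Constructing the walls.} By compactness, there are finitely many
continuous functions $t_\nu\colon L\to\R$, reflections $\tau(\nu)$, and indices
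$\beta(\nu)$ with the following two properties. The function $t_\nu$ vanishes
outside $O_{\tau(\nu)}\cap f^{-1}(B_{\beta(\nu)})$, and at each point of
$f^{-1}(\Sigma_\tau)$ we have $t_\nu<-2$ for some $\nu$ with $\tau(\nu)=\tau$.

Lemma~\ref{lem-3-1}, with $\varepsilon<1$ small enough, provides regular
functions $w_\nu$ and a regular map $h=\pi\circ b$ into $Y$, all defined near $L$,
such that
\begin{equation}\label{eq-4-1}
\|h-\varphi\circ f\|<(2\sqrt N+1)\delta\quad\text{on } L,
\end{equation}
\begin{equation}\label{eq-4-2}
h_j\ \text{ is divisible by }\ w_\nu^{l+1}\ \text{ whenever } j\in J_{\tau(\nu)}.
\end{equation}
As $|w_\nu-1-t_\nu|<1$, the sets $A_\nu=\{x\in L:w_\nu(x)\leq0\}$ satisfy
\begin{equation}\label{eq-4-3}
A_\nu\subseteq O_{\tau(\nu)}\cap f^{-1}(B_{\beta(\nu)}),\qquad
f^{-1}(\Sigma_\tau)\subseteq\bigcup_{\tau(\nu)=\tau}A_\nu.
\end{equation}

\emph{Step 3. Choosing the signs.} Let $x\in L$ and $\tau\in R$. If $x\in A_\nu$ for
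some $\nu$ with $\tau(\nu)=\tau$, take the least such $\nu$ and put
$\xi^x_\tau=\xi_{\beta(\nu),\tau}$. Otherwise put $\xi^x_\tau=1$; in that case
$f(x)\notin\Sigma_\tau$. In both cases, $\xi^x_\tau$ is a reduced equation of
$\Sigma_\tau$ near $f(x)$. Hence, if $f(x)\in B_\beta$, the quotient
$\xi_{\beta,\tau}/\xi^x_\tau$ is continuous and nowhere zero near $f(x)$. Set
\begin{equation}\label{eq-4-4}
\alpha(x)=\sigma_\beta\prod_{\tau\in R}
\tau^{[(\xi_{\beta,\tau}/\xi^x_\tau)(f(x))]}\in G.
\end{equation}
By \eqref{eq-2-2}, this does not depend on $\beta$. We define
\begin{equation*}
g\colon L\to Y,\qquad g(x)=\alpha(x)h(x).
\end{equation*}
Clearly, $|g_j|=|h_j|$ for all $j$.

\emph{Step 4. The map $g$ is close to $f$.} Compare \eqref{eq-4-4} with
\eqref{eq-2-1} at $y=f(x)$. By \eqref{eq-4-3}, the exponents of $\tau$ can differ
only if $x\in O_\tau$, and then $\|\tau f(x)-f(x)\|<2\delta$. Since $G$ consists of
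commuting isometries,
\begin{equation*}
\|\alpha(x)f(x)-\varphi(f(x))\|\leq2|R|\delta.
\end{equation*}
Using $\alpha(x)^2=1$ and \eqref{eq-4-1}, we get
\begin{equation*}
\|g(x)-f(x)\|=\|h(x)-\alpha(x)f(x)\|<(2\sqrt N+1+2|R|)\delta.
\end{equation*}

\emph{Step 5. The map $g$ is of class $\C^l$ on $\Int L$.} Fix $j$, and let
$\alpha_j(x)=\pm1$ be the $j$th diagonal entry of $\alpha(x)$. Let $Z_j$ be the
union of the sets $Z(w_\nu)\cap\Int L$ for all $\nu$ with $j\in J_{\tau(\nu)}$. Only
reflections $\tau$ with $j\in J_\tau$ contribute to $\alpha_j$. For these, the choice
of $\xi^x_\tau$ is locally constant outside $Z_j$. Thus $\alpha_j$ is locally
constant outside $Z_j$.

By \eqref{eq-4-2}, all derivatives $\partial^\mu h_j$ with $|\mu|\leq l$ vanish on
$Z_j$. The functions $\alpha_j\,\partial^\mu h_j$ are therefore continuous for
$|\mu|\leq l$, and for $|\mu|<l$ they are differentiable at the points of $Z_j$,
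with differential zero. By induction on $|\mu|$, the function $g_j=\alpha_jh_j$ is
of class $\C^l$, with $\partial^\mu g_j=\alpha_j\,\partial^\mu h_j$.

So $g|_K$ is $\C^l$ quasi-regular, and the assertion follows on letting $\delta$
tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-4}]
The folding $(y_0,y_1,\ldots,y_n)\mapsto(|y_0|,y_1,\ldots,y_n)$ maps $\SB^n$ onto
a hemisphere. Hence it is null homotopic, and Proposition~\ref{prop-4-4}
applies.
\end{proof}

\section{Quasi-regular maps (obstructions)}\label{sec-5}

We begin with a standard application of resolution of indeterminacy.

\begin{lemma}\label{lem-5-1}
Let $U\subseteq\R^m$ be open and let $h\colon U\to Y$ be a continuous rational map.
Then $h_*\colon H_k(U;\Z/2)\to H_k(Y;\Z/2)$ is zero for all $k\geq1$.
\end{lemma}

\begin{proof}
We may assume $U\neq\varnothing$ and regard $h$ as a rational map from $\R^m$ into
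$Y$. By Hironaka's theorem \cite{Hi}, there is a composite $\pi\colon X\to\R^m$ of
blowups with nonsingular centers such that $h\circ\pi$ extends to a regular map
$\tilde h\colon X\to\PB^N(\R)$. Since $Y$ is compact and contains the image of a
dense subset of $X$, we have $\tilde h(X)\subseteq Y$. By continuity,
$\tilde h=h\circ\pi$ on all of $\pi^{-1}(U)$.

The map $\pi$ is proper and has degree $1$ modulo $2$. For any open set
$O\subseteq\R^m$, Poincar\'e duality with coefficients in $\Z/2$ defines
\begin{equation*}
\pi^!\colon H_k(O)\cong H_c^{m-k}(O)\xrightarrow{\ \pi^*\ }
H_c^{m-k}(\pi^{-1}(O))\cong H_k(\pi^{-1}(O)).
\end{equation*}
These maps commute with inclusions of open sets, and $\pi_*\pi^!$ is the
identity. Let $z\in H_k(U)$, where $k\geq1$. Since $z$ vanishes in $H_k(\R^m)$, the
class $\pi^!z$ vanishes in $H_k(X)$. Hence $h_*z=\tilde h_*\pi^!z=0$.
\end{proof}

\begin{proposition}\label{prop-5-2}
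If $\rho\colon\overline T\to Y$ is a uniform limit of quasi-regulous maps into $Y$,
then $Y$ satisfies {\rm(d)} and is unirational.
\end{proposition}

\begin{proof}
Let $g\colon\overline T\to Y$ be quasi-regulous, and let $h\colon T\to\R^N$ be
continuous rational with $|h_j|=|g_j|$. For each sign matrix $\sigma$, choose a
polynomial $F_\sigma$ with zero set $\sigma Y$. The product of the continuous
rational functions $F_\sigma\circ h$ is zero, hence so is one of them. After
replacing $h$ by the corresponding $\sigma h$, we have $h(T)\subseteq Y$.

Thus there are continuous rational maps $h^{(i)}\colon T\to Y$ such that
$|h^{(i)}_j(y)|\to|y_j|$ uniformly on $Y$, for every $j$. The sequence
$h^{(i)}_j|_Y$ is equicontinuous at each $y\in Y$. If $y_j=0$, this follows from
the convergence of the absolute values. If $y_j\neq0$, we note in addition that
on a fixed small connected neighborhood of $y$ each $h^{(i)}_j$ with $i$ large has
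constant sign. By the Arzel\`a--Ascoli theorem, we may assume that $h^{(i)}|_Y$
converges uniformly. The limit $\varphi$ is a folding, and it is homotopic to
$h^{(i)}|_Y$ for large $i$. Lemma~\ref{lem-5-1} now gives (d).

By Lemma~\ref{lem-2-1}, $\varphi$ is a homeomorphism of some open subset of $Y$ onto
another. By invariance of the local degree, $h^{(i)}(Y)$ has nonempty interior
in $Y$ for large $i$. Then $h^{(i)}$ is a dominant rational map from $\R^N$ into
$Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-3}]
The implication (b) $\Rightarrow$ (c) is trivial, and (c) $\Rightarrow$ (d)
follows from Proposition~\ref{prop-5-2}. Under the respective hypotheses,
(a) $\Rightarrow$ (b) is Proposition~\ref{prop-4-4}, and (d) $\Rightarrow$ (a) is
contained in Lemma~\ref{lem-2-2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-6}]
Let $X$ be the real locus of a nonsingular projective toric variety of dimension
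$n$. The subgroup $\Gamma=\{\pm1\}^n$ of the torus acts biregularly on $X$. Realize
$X$ as an algebraic set, and write each coordinate function as a sum of regular
eigenfunctions of $\Gamma$. Taken together, these eigenfunctions define a
biregular isomorphism of $X$ onto an algebraic set $Y$ on which $\Gamma$ acts by
sign matrices. Taking absolute values in the toric charts gives a retraction
of $X$ onto its nonnegative part, which is homeomorphic to a convex polytope,
cf.\ \cite[Sections~4.1 and~4.2]{Fu}. This retraction keeps each point in its
$\Gamma$-orbit. It is therefore a null homotopic folding of $Y$, and
Proposition~\ref{prop-4-4} applies.

By Comessatti's theorem, a compact nonsingular rational real surface is
diffeomorphic to the sphere, the torus, or a nonorientable surface, cf.\
\cite[Chapter~4]{Ma}. Two such rational surfaces which are diffeomorphic are
biregularly isomorphic \cite{BH}. The torus and all nonorientable surfaces have
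toric models, namely $\PB^1\times\PB^1$ and the iterated blowups of $\PB^2$ at
fixed points of the torus. The sphere is covered by Theorem~\ref{th-1-4}.

Conversely, a surface with the quasi-regular approximation property is
unirational by Proposition~\ref{prop-5-2}, hence rational over $\CB$ by
Castelnuovo's theorem. Being compact, connected and nonsingular, it is then
rational over $\R$ by another theorem of Comessatti, cf.\ \cite[Chapter~4]{Ma}.
\end{proof}

\begin{example}\label{ex-5-3}
For no $Y$ is the retraction $\rho\colon\overline T\to Y$ homotopic to a $\C^\infty$
quasi-regular map $g$. Indeed, $g|_T$ would be semialgebraic and of class
$\C^\infty$, hence analytic \cite[Proposition~8.1.8]{BCR}. Since $T$ is connected,
the equalities $g_j^2=h_j^2$, with $h_j$ regular, would make $g|_T$ regular. This
contradicts Lemma~\ref{lem-5-1} for $k=\dim Y$.
\end{example}

\section{Quasi-regular maps into Grassmannians}\label{sec-6}

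We first derive from (d) a restriction which does not involve the embedding.
The facts on half-spaces and chambers in its proof are familiar from the theory
of reflection groups on manifolds, cf.\ \cite{Da}; we include the short
arguments.

\begin{proposition}\label{prop-6-1}
Assume that $Y$ satisfies {\rm(d)} and that its universal covering
$c\colon\tilde Y\to Y$ has degree $1$ or $2$. Let $\Bbbk$ be $\Q$ or $\Z/2$, and
suppose that $H^k(\tilde Y;\Bbbk)$ has dimension $1$ for some $k\geq1$, with
generator $u$. Then $u\cup u=0$. If $\Bbbk=\Z/2$, then also $u\cup\Sq^1u=0$.
\end{proposition}

\begin{proof}
The lifts of the elements of $G$ form a finite group $\tilde G$ of isometries of
$\tilde Y$. Let $\tilde R$ be the set of those $\tau\in\tilde G$ whose fixed point
set has a component $W_\tau$ of codimension $1$. Such a $\tau$ is an involution, and
$W_\tau$ is totally geodesic. Since $\tilde Y$ is simply connected,
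$\tilde Y\setminus W_\tau$ has two components. They are interchanged by $\tau$, so
$W_\tau$ is the whole fixed point set. The open set
$\Omega=\tilde Y\setminus\bigcup W_\tau$ is dense and $\tilde G$-invariant, and has
finitely many components.

Fix $y_0\in\Omega$, and let $H_\tau$ be the closure of the component of
$\tilde Y\setminus W_\tau$ containing $y_0$. For the Riemannian distance $d$, we
have
\begin{equation}\label{eq-6-1}
d(y_0,\tau y)<d(y_0,y)\quad\text{for } y\notin H_\tau.
\end{equation}
Indeed, a shortest geodesic from $y_0$ to $y$ meets $W_\tau$, and does so
transversally. Reflecting its final part gives a path of the same length from
$y_0$ to $\tau y$ which has a corner, and so is not shortest.

Put $C=\bigcap_{\tau\in\tilde R}\Int H_\tau$. A shortest geodesic from $y_0$ to
$y\in C$ meets no $W_\tau$. Otherwise reflection would give
$d(y_0,\tau y)\leq d(y_0,y)$, contrary to \eqref{eq-6-1} applied to $\tau y$. Thus
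$C$ is connected.

Let $e$ and $D$ be as in Lemma~\ref{lem-2-2}. The connected open set $c(C)$ meets no
$M_\sigma$ with $\sigma\in R$: if $c(y)\in M_\sigma$, then the lift of $\sigma$ fixing
$y$ belongs to $\tilde R$. Hence $e$ agrees with some $\sigma\in G$ on $c(C)$, and
$c(\overline C)\subseteq\sigma D$. As $H^1(D;\Z/2)=0$, the covering is trivial over
$\sigma D$. So $\overline C$ lies in a subset of $\tilde Y$ homeomorphic to $D$, and
\begin{equation}\label{eq-6-2}
u|_{\overline C}=0.
\end{equation}

For $\tau\in\tilde R$, let $\varphi_\tau\colon\tilde Y\to\tilde Y$ be the identity on
$H_\tau$ and $\tau$ elsewhere. Every composite of these continuous maps preserves
$\Omega$ and agrees with an element of $\tilde G$ on each component of $\Omega$. So
there are only finitely many composites. Choose one, $\psi$, for which
$\int_{\tilde Y}d(y_0,\psi(y))\,dy$ is least (the empty composite is allowed).
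Comparing $\psi$ with $\varphi_\tau\circ\psi$ and using \eqref{eq-6-1}, we get
$\psi(\tilde Y)\subseteq H_\tau$ for every $\tau$. Hence $\psi(\Omega)\subseteq C$ and
$\psi(\tilde Y)\subseteq\overline C$. By \eqref{eq-6-2}, $\psi^*u=0$.

Each $\varphi_\tau^*$ acts on the line $H^k(\tilde Y;\Bbbk)$ by a scalar, so
$\varphi_\tau^*u=0$ for some $\tau$. This gives $u|_{H_\tau}=0$. Since
$\tau^*u=\pm u$, also $u|_{\tau H_\tau}=0$. Now $\tilde Y$ is the union of the
manifolds with boundary $H_\tau$ and $\tau H_\tau$. The product of a class vanishing
on the first with a class vanishing on the second is zero, and both assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-5}]
(i) By Proposition~\ref{prop-4-4}, it suffices to find null homotopic foldings.
The set $\G_1(\R^n)$ consists of the matrices $(x_ix_j)$ with $x\in\SB^{n-1}$. The
folding $(x_ix_j)\mapsto(|x_i||x_j|)$ has image homeomorphic to a simplex.
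Conjugating it by the map $P\mapsto I-P$, we get a null homotopic folding of
$\G_{n-1}(\R^n)$. The set $\G_1(\F^2)$ is the sphere of all matrices
\begin{equation*}
\begin{pmatrix}a&z\\ \bar z&1-a\end{pmatrix},\qquad
a\in\R,\quad z\in\F,\quad |z|^2=a(1-a).
\end{equation*}
Replacing the real part of $z$ by its absolute value folds it onto a hemisphere.

(ii) Let $Y=\G_2(\R^4)$ in the standard embedding, with coordinates $p_{ij}$. An
element $\sigma\in G$ multiplies $p_{ij}$ by a sign
$\varepsilon_{ij}=\varepsilon_{ji}$, and $\varepsilon_{ii}=1$ because $p_{ii}\geq0$.
For $\{i,j,k,l\}=\{1,2,3,4\}$, the equation $P^2=P$ gives
\begin{equation*}
p_{ij}(1-p_{ii}-p_{jj})=p_{ik}p_{kj}+p_{il}p_{lj}.
\end{equation*}
None of the three terms vanishes identically on $Y$, so $\sigma$ multiplies them by
the same sign. Thus $\varepsilon_{ij}=\varepsilon_{ik}\varepsilon_{kj}$, which means
that $\sigma$ is conjugation by a sign matrix of size $4$. If $\sigma\neq1$, the
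components of $\Fix(\sigma)$ have the form $\G_a(\R^s)\times\G_{2-a}(\R^{4-s})$ with
$1\leq s\leq3$, and their dimension is at most $2$. Since $\dim Y=4$, there are no
reflections. By Lemma~\ref{lem-2-1}, every folding belongs to $G$. Hence (d)
fails, and so does (c).

Next consider
\begin{equation*}
Y'=\{(u_iv_j):u,v\in\SB^2\}\subseteq\R^3\otimes\R^3=\R^9.
\end{equation*}
Regard $u$ and $v$ as imaginary quaternions. The linear map sending $u\otimes v$ to
the endomorphism $x\mapsto uxv$ of $\HB=\R^4$ is injective. It carries $Y'$ onto a
set of symmetric involutions of trace zero which is invariant under conjugation
by $SO(4)$, hence onto the set of all such involutions. These are the matrices
$2P-I$ with $P\in\G_2(\R^4)$. Thus $Y'$ is an algebraic set biregularly isomorphic
to $\G_2(\R^4)$. The image of the folding $(u_iv_j)\mapsto(|u_i||v_j|)$ is
homeomorphic to a product of two triangles, so Proposition~\ref{prop-4-4}
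applies to $Y'$.

(iii) We may assume that $r\leq n-r$. By Theorem~\ref{th-1-3}, it suffices to
contradict the conclusion of Proposition~\ref{prop-6-1}. For the cohomological
facts used here, see \cite{MS}.

Let $\F$ be $\CB$ or $\HB$, let $n\geq3$, and put $k=\dim_\R\F$. The Grassmannian is
simply connected, and its $k$th rational cohomology group is generated by the
first characteristic class $u$ of the tautological bundle. Restriction to a
projective plane $\G_1(\F^3)\subseteq\G_r(\F^n)$ shows that $u\cup u\neq0$.

Let $\F=\R$, $r\geq2$ and $n\geq5$. The universal covering is the oriented
Grassmannian $\tilde\G_r(\R^n)$, and has degree $2$. The homotopy fiber of the
classifying map $\tilde\G_r(\R^n)\to BSO(r)$ is a Stiefel manifold, which is
$2$-connected since $n-r\geq3$. So this map induces an isomorphism on $H^2$.

If $r=2$, then $H^2(\tilde\G_2(\R^n);\Q)$ has dimension $1$. Its generator has nonzero
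square, because $\tilde\G_2(\R^n)$ is a complex projective quadric of dimension
$n-2\geq3$.

If $r\geq3$, then $H^2(\tilde\G_r(\R^n);\Z/2)$ is generated by the Stiefel--Whitney
class $w_2$ of the tautological bundle, and $\Sq^1w_2=w_3$. To see that
$w_2w_3\neq0$, we restrict to $\tilde\G_3(\R^6)$. The ring $H^*(\G_3(\R^6);\Z/2)$ is
the quotient of $(\Z/2)[w_1,w_2,w_3]$ by the homogeneous components of degrees
$4$, $5$, $6$ of $(1+w_1+w_2+w_3)^{-1}$. Modulo $w_1$, these are $w_2^2$, $0$ and
$w_2^3+w_3^2$. By the Gysin sequence, the kernel of the pullback to
$\tilde\G_3(\R^6)$ is the ideal $(w_1)$. The image is therefore
$(\Z/2)[w_2,w_3]/(w_2^2,w_3^2)$, in which $w_2w_3\neq0$.
\end{proof}

\end{document}
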